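# Optimal Stroboscopic Thermalization of Topological Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of atoms can emulate both a topological Hamiltonian and the reservoir that thermalizes it. We determine how fast this can be done with nearest-neighbor 1- and 2-body operations. For the toric code, and for the quantum double of any finite group, the minimal time to reach the Gibbs state of an $L\times L$ torus within trace distance $\epsilon$ scales as $\min\{L,\ \xi\sqrt{\ln[(1+L/\xi)/\epsilon]}\}$, where $\xi=e^{J/T}$ is the spacing of thermal anyons. An explicit stroboscopic cycle attains this time from any initial state. It generates the Hamiltonian without truncation error and has the Gibbs state as an exact fixed point. A matching lower bound holds for every local circuit.

*Introduction.—* A simulator of a topological phase must generate many-body interactions and must also control its own entropy. Herdman *et al.* [1] proposed to do both stroboscopically for the toric code [2]. They obtained the 4-body terms from a truncated Magnus expansion and used ancillary atoms to imitate a thermal reservoir. The terms can also be generated exactly [3], and the reservoir extends to non-Abelian models [4]. The remaining cost is the time needed to equilibrate.

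Reservoirs of the Davies type have a size-independent spectral gap for these models [5,6], which bounds that time by a polynomial in $L$. Polylogarithmic bounds at fixed temperature are known for Abelian groups [7], by a method that does not readily extend to non-Abelian ones. For the toric code, global jump operators give polynomial bounds at all temperatures [8], and explicit circuits reach depth $O(L)$ [9]. General constructions use gates of growing range [10,11] or quasi-local generators [12]. From below, the ground state needs time of order $L$ [13], which is attained [14]. Toric code states with the thermal energy density need depth $\Omega(\min\{L,\xi^{1-\alpha}\})$ for every $\alpha>0$ [15]. To our knowledge, no matching bounds were known at positive temperature.

We give matching bounds in size, temperature and accuracy together. Let $G$ be a finite group of order $g\ge2$. Each oriented link of an $L\times L$ torus, $L\ge3$, carries a pseudospin with basis $|x\rangle$, $x\in G$. The Hamiltonian is [2]

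$$H=2J\sum_a(1-P_a),\tag{1}$$

where $a$ runs over vertices and plaquettes and the $P_a$ are commuting projectors. The vertex term $P_v$ is the average of the $g$ gauge transformations at $v$. The plaquette term $P_p$ selects trivial holonomy around $p$. The case $G=\mathbb Z_2$ is the toric code with $J_e=J_m=J$. We write $\rho\propto e^{-H/T}$, $z=e^{-2J/T}$ and $\xi=z^{-1/2}$, and we take $0<T\le J$.

The physical setting is an addressable array in which each site holds two links and some ancillas. One time step is a layer of 1- and 2-body gates and resets, within sites or between neighboring sites. Classical bits are stored in ancillas and also move one site per step. Constants depend only on $G$.

Our main result is that, for $\epsilon$ below a constant $\epsilon_0\le1/4$, the least number of steps $t\ge1$ needed to come within trace distance $\epsilon$ of $\rho$ is

$$t_*=\Theta\!\left(\min\{L,\ \xi\sqrt\Lambda\}\right),\qquad \Lambda=\ln\frac{1+L/\xi}{\epsilon}.\tag{2}$$

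The upper bound is attained from every input by a cycle that uses $O(1)$ ancillas per site, applies $e^{-iH\tau}$ exactly, and fixes $\rho$ exactly. The lower bound holds for every circuit started in a product state, with any number of ancillas. At fixed $T$ and $\epsilon$ the time is thus $\Theta(\sqrt{\ln L})$, even for non-Abelian $G$. We also show that the reservoir of Ref. [1] needs time of order at least $\xi^2$, so its Arrhenius exponent is at least twice the optimal one.

*Exact Hamiltonian Evolution.—* Since the terms commute, $e^{-iH\tau}=\prod_a e^{-2iJ\tau(1-P_a)}$, with $\hbar=1$. Each factor acts on four links and is an exact product of $O(1)$ gates. For the toric code it is a single-spin rotation conjugated by controlled-NOT gates, as in Ref. [3]. Factors on disjoint sites run in parallel, so the evolution takes $O(1)$ steps for any $\tau$.

*Simulated Thermalization.—* We start from the expansion used by Hastings [10], in which terms are deleted at random. Put $m=(1-z)/(1-z+gz)$. Then $z+(1-z)P_a\propto(1-m)+m\,gP_a$, so

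$$\rho\propto\mathbb E_K\,W_K,\qquad W_K=\prod_{a\notin K}gP_a.\tag{3}$$

Here each term belongs to $K$ independently with probability $1-m$. We call the members of $K$ *holes*. For $T\le J$,

$$e^{-2gz}\le m\le1-z\le e^{-z},\qquad 1-m\le gz.\tag{4}$$

A *block* $B$ is a rectangle of at least $3\times3$ vertices, identified with the links joining them. Let $\mathcal N_B$ be the set of terms that touch these links. A term is *interior* if all four of its links lie in $B$. For any set of links $U$, let $\mathcal D_U$ be the channel that replaces them by the maximally mixed state. For $K\subset\mathcal N_B$, restrict the product $W_K$ to $\mathcal N_B$ and define

$$\mathcal S_{B,K}(\sigma)=W_K^{1/2}\,\mathcal D_B(\sigma)\,W_K^{1/2}.\tag{5}$$

If $K$ contains both a vertex and a plaquette, this map is a channel that runs in time linear in the side of $B$. To see this, we sweep toward the holes, adapting an idea used for the toric code in Refs. [9,14]. The plaquettes of $\mathcal N_B$ form a connected graph through the links of $B$, and so do the vertices. Choose a spanning tree of each graph, rooted at a hole. For a term that is not a hole, let $e$ be the link to its parent and define

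$$\mathcal F_p(\sigma)=g\,P_p\,\mathcal D_e(\sigma)\,P_p,\qquad \mathcal F_v(\sigma)=g\sum_{x\in G}P_v\,|x\rangle\langle x|_e\,\sigma\,|x\rangle\langle x|_e\,P_v.\tag{6}$$

Both are four-link channels, because $\mathcal D_e(gP_p)=1$ and $\langle x|gP_v|x\rangle_e=1$.

Apply $\mathcal D_B$, and then each $\mathcal F_p$ after those of its descendants. The link $e$ belongs only to $p$ and its parent, so it is still maximally mixed and uncorrelated when $p$ is treated. Hence $\mathcal F_p$ acts as $\sigma\mapsto gP_p\sigma P_p$. The resulting state commutes with $|x\rangle\langle x|_e$ for every $e\in B$. Now apply the $\mathcal F_v$, again descendants first. No earlier vertex has touched $e$, so the dephasing in $\mathcal F_v$ does nothing and it acts as $\sigma\mapsto gP_v\sigma P_v$. The composite is Eq. (5).

For the schedule, fix breadth-first trees with a fixed origin. One pass toward the origin finds the branches that contain holes. A pass back marks the path to one hole, which becomes the root. Terms off this path are treated level by level toward the origin, and then those on it in order from the origin. The time is linear in the side, and each site takes part in $O(1)$ gates.

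Trace preservation gives $\mathcal D_B(W_K)=1$ for such $K$. For arbitrary $K$, adding at most two holes shows that $\|\mathcal S_{B,K}\|_\diamond=\|\mathcal D_B(W_K)\|\le g^2$.

We now build the reservoir. Call a set of terms *good* if it contains an interior vertex and an interior plaquette of $B$. A *thermal contact* $\mathcal E_B$ has three steps.

(i) Measure every interior term. Flag it if it is violated, and flag it with probability $z$ if it is satisfied.

(ii) Draw a fresh hole set $K\subset\mathcal N_B$ as in Eq. (3).

(iii) If both the flagged set and $K$ are good, apply $\mathcal S_{B,K}$. Otherwise do nothing further.

Step (i) is an Edwards–Sokal coupling [16]; similar flags have been used to analyze thermal noise in the toric code [17]. The tests in step (iii) take one more pass along the trees and back.

The contact fixes $\rho$ exactly. Step (i) splits each interior Boltzmann factor $z(1-P_a)+P_a$ into a flagged part $z\cdot1$ and an unflagged part $(1-z)P_a$. These are the two parts in Eq. (3). The branch of $\rho$ with good flags is therefore

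$$\omega=V\,\mathbb E_K[\mathbf 1_{\rm good}W_K],$$

where $V$ collects the normalization and the Boltzmann factors not touching $B$. Let $b$ be the probability that $K$ is good. Then $\mathcal D_B(\omega)=bV$, and $\mathcal S_{B,K}(\omega)=bVW_K$. Averaging over good $K$ returns $b\,\omega$. The remainder $(1-b)\omega$ and the branch with bad flags are left alone.

A large contact also erases its block almost completely. Suppose $B$ has at least $n$ interior terms of each type, and let $u=e^{-zn}$. Define the completely positive map $\mathcal R_B=\mathbb E_K\mathcal S_{B,K}$. Split it as $\mathcal R_1+\mathcal R_0$ according to whether $K$ is good or bad. Split step (i) in the same way as $\mathcal M_1+\mathcal M_0$.

For any input and any measurement outcomes, each interior term is flagged independently with probability at least $z$. Together with Eq. (4), this gives

$$\|\mathcal M_0\|_\diamond\le2u,\qquad 1-b\le2u,\qquad\|\mathcal R_0\|_\diamond\le2g^2u.$$

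Step (i) acts inside $B$, so $\mathcal R_1(\mathcal M_0+\mathcal M_1)=\mathcal R_1$. Therefore

$$\mathcal E_B=\mathcal R_B-\mathcal R_0-\mathcal R_1\mathcal M_0+(1-b)\mathcal M_1+\mathcal M_0,$$

and

$$\|\mathcal E_B-\mathcal R_B\|_\diamond\le(2g^2+6)u\le4g^2u.\tag{7}$$

The underlying fact, that the partial trace of the Boltzmann factors over a large block is nearly constant, also drives Refs. [6,7].

Finally, let $A\subset B$ be a smaller block, and set $\mathcal Y=\mathbb E_K\mathcal S_{B,K\cup\mathcal N_A}$. This is a channel. It applies $\mathcal D_B$ and then multiplies only by terms in $\mathcal N_B\setminus\mathcal N_A$. Its output is maximally mixed on $A$, so $\mathcal R_B=\mathcal R_A\mathcal Y$. If $A$ also has at least $n$ interior terms of each type, Eq. (7) gives

$$\|\mathcal E_B-\mathcal E_A\mathcal Y\|_\diamond\le8g^2u.\tag{8}$$

*Thermalization of the Toric Code and Quantum Doubles.—* Choose an integer $r\ge20$, and first suppose $L\ge6r$. Let $M=3\lfloor L/3r\rfloor$. Draw vertical and horizontal grid lines at the coordinates $\lfloor jL/M\rfloor$; their spacings lie between $r$ and $2r$.

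In round $k=0,1,2$, select the lines with $j\equiv k \pmod 3$ and remove the vertices within distance 1 of them. The remaining rectangles are the blocks of that round. Their contacts have disjoint supports and run in parallel. The stroboscopic cycle $\Phi$ consists of $e^{-iH\tau}$ followed by the three rounds. It takes $O(r)$ steps and satisfies $\Phi(\rho)=\rho$.

To prove convergence, we follow a local difference between two states through one cycle. This is a quantum form of block path coupling [18]. Around the crossing of vertical line $i$ and horizontal line $j$, take the *tile* $Q$ bounded by the midlines to the neighboring grid lines, rounded to the lattice. The $M^2$ tiles cover all links, and their sides are at least 10 spacings from every parallel grid line. Write $Q^+$ for a rectangle enlarged by one spacing on each side. With $u=e^{-r^2/9\xi^2}$, we claim that

$$\mathcal D_QX=0\quad\Longrightarrow\quad\|\Phi X\|_1\le36g^2u\,\|X\|_1.\tag{9}$$

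We use two elementary facts. A map supported away from $Q$ commutes with $\mathcal D_Q$. A channel supported inside $U$ is absorbed by $\mathcal D_U$. They show that the Hamiltonian step preserves the condition $\mathcal D_QX=0$, provided we replace $Q$ by $Q^+$.

Consider a round in which a selected line crosses the current rectangle $Q$. Contacts that do not touch $Q$ preserve the condition. For each of the two or four others, put $A=B\cap Q^+$. This block has at least $\lfloor r/2\rfloor$ vertices per side, and hence at least $r^2/9$ interior terms of each type. Replace $\mathcal E_B$ by $\mathcal E_A\mathcal Y$, at the cost given by Eq. (8).

Every term that touches both $B$ and $Q$ belongs to $\mathcal N_A$. Indeed, such a vertex lies in $B\cap Q$. Such a plaquette lies wholly in $Q^+$, so its link in $B$ is a link of $A$. It follows that $\mathcal Y$ commutes with $\mathcal D_Q$. The contacts $\mathcal E_A$ are supported in $Q^{++}$. After the modified round, the condition therefore holds exactly with $Q^{++}$ in place of $Q$, and the trace norm has not increased.

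At least one round has $k\not\equiv i,j \pmod 3$. Before the first such round, at most four contacts have been replaced, and $Q$ has grown by at most five spacings. In that round $Q$ lies inside a single block $B$. Then $\mathcal D_B$, and hence $\mathcal R_B$, annihilates the operator. Adding four errors from Eq. (8) and one from Eq. (7) proves Eq. (9).

For traceless $X$, define a coarse-grained version of the quantum Wasserstein norm [19],

$$\|X\|_*=\min\Big\{\sum_Q\|X_Q\|_1:\ X=\sum_QX_Q,\ \mathcal D_QX_Q=0\Big\}.$$

Clearly $\|X\|_1\le\|X\|_*$. If $\mathcal D_UX=0$ for a union $U$ of tiles $Q_1,\dots,Q_h$, then

$$X=\sum_{l=1}^h(1-\mathcal D_{Q_l})\mathcal D_{Q_{l-1}}\cdots\mathcal D_{Q_1}X,\qquad\text{so}\qquad\|X\|_*\le2h\|X\|_1.\tag{10}$$

Each unmodified round spreads a difference by at most three tiles in each direction. Thus $\Phi X_Q$ is annihilated by $\mathcal D_U$ for a union $U$ of at most $19^2$ tiles. By Eqs. (9) and (10), $\Phi$ contracts $\|\cdot\|_*$ by a factor $2\cdot19^2\cdot36g^2u$. Since $\|\sigma-\rho\|_*\le4M^2$ for every state $\sigma$, after $n$ cycles

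$$\tfrac12\|\Phi^n(\sigma)-\rho\|_1\le2(L/r)^2\kappa^n,\qquad\kappa=3\times10^4\,g^2e^{-r^2/9\xi^2}.\tag{11}$$

With $r=\lceil C\xi\sqrt\Lambda\,\rceil$ and $C$ a large enough constant, a single cycle reaches error $\epsilon$.

It remains to treat $L<6r$. We do so by preparing $\rho$ exactly in $O(L)$ steps. On the whole torus, the diagonal of $W_K$ in the link basis is

$$\langle x|W_K|x\rangle=f_K(x)\prod_{p\notin K}gP_p(x).\tag{12}$$

Here $f_K(x)$ counts the gauge transformations that fix the configuration $x$ and are trivial at the vertex holes. Such a transformation is determined by its value at one vertex. Hence $1\le f_K\le g$, and $f_K=1$ if there is a vertex hole.

The plaquette half of the sweep gives a *peeling rule*. If a set of plaquettes is connected through certain links and contains a hole, averaging over those links replaces its factors $gP_p$ by 1.

If there is no plaquette hole, $x$ is flat. Modulo the $g^{L^2-1}$ gauge transformations trivial at one vertex, flat configurations correspond to commuting pairs of holonomies. There are $gk_G$ such pairs, where $k_G\in[2,g]$ is the number of conjugacy classes. The plaquette product in Eq. (12) then averages to $k_G$. In all cases,

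$$1\le w_K\le g^2,\qquad w_K=g^{-2L^2}\operatorname{Tr}W_K.\tag{13}$$

Now draw $K$ on the torus. Add a fixed vertex if $K$ has no vertex, and a fixed plaquette if it has no plaquette. Let $j\le2$ be the number added. Sweep the whole torus with this enlarged set, which the argument for Eq. (5) permits, and measure the added terms. If they are satisfied, accept with probability $g^{j-2}$. The accepted output is $g^{-2-2L^2}\mathbb E_KW_K\propto\rho$. By Eq. (13), the acceptance probability is a fixed number no smaller than $g^{-2}$.

Use a biased coin to lower this probability to $\sin^2\theta$, with $\theta=\pi/(4g+2)$. Each site takes part in $O(1)$ gates, so the procedure dilates to a unitary of depth $O(L)$ with $O(1)$ ancillas per site. Amplitude amplification [20] turns the success amplitude $\sin\theta$ into $\sin[(2n+1)\theta]$ after $n$ iterations, without changing the accepted state. Taking $n=g$ gives success with certainty. The required reflections take $O(L)$ steps along a spanning tree. Resetting the system and running this circuit in place of the three rounds completes the upper bound in Eq. (2).

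The target accuracy need not be known in advance. Every cycle fixes $\rho$, so running $r=20,40,80,\dots$ in succession attains Eq. (2) for all $\epsilon$ at once.

*Speed Limits.—* Let $\sigma$ be produced from a product state in $t$ steps, and suppose it is within $\epsilon$ of $\rho$. Measure all links in the group basis. Under $\sigma$, regions at mutual distance greater than $2t$ give independent outcomes, because their backward light cones are disjoint. We compare this with the correlations of Wilson loops in $\rho$. Two $\{0,1\}$-valued variables with covariance $\gamma$ are at total variation distance at least $\gamma/3$ from any independent pair.

By Eqs. (3) and (13), $\rho$ is a mixture over $K$ in which each $K$ has at most $g^2$ times its probability in Eq. (3). Set $s=\max\{2t+1,\lceil\xi\rceil\}$, so that $m^{s^2}\le1/e$. Let $C_1\ge5$ be a constant to be fixed below.

First suppose $L\ge C_1s$. Place $N=\lfloor L/5s\rfloor^2$ squares of side $3s$ on a grid of period $5s$. On a single square, let $\nu$ be the distribution proportional to $\mathbb E_K\prod_{p\notin K}gP_p(x)$, with the product over its plaquettes. Every $K$ gives the same normalization, by peeling with the exterior counted as a hole.

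More than half of the plaquettes of the torus lie outside the squares. Suppose there is a hole among them and also a vertex hole. Then Eq. (12) and peeling show that the joint law of the squares is exactly $\nu^{\otimes N}$. The other hole sets have total weight at most $2g^2m^{L^2/2}$, which therefore bounds the distance of the true law from $\nu^{\otimes N}$.

In one square, let $F_2$ indicate trivial holonomy around its boundary. Let $F_1$ do the same for the central square of side $s$. With probability $m^{8s^2}$, the ring between the two loops contains no hole. The holonomies are then conjugate, so $F_2=F_1$. Otherwise, peeling the links strictly between the loops leaves the outer loop uniform and independent of the inner square. The law of the inner square is the same in both cases. The same reasoning gives $q\equiv\nu(F_1=1)=m^{s^2}+(1-m^{s^2})/g$. Hence

$$\gamma\equiv\operatorname{Cov}_\nu(F_1,F_2)=m^{8s^2}q(1-q)\ge\frac{m^{8s^2}}{4g}.\tag{14}$$

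Fix $C_1$ so large that $2g^2m^{L^2/2}\le\gamma/6$. The law of the squares under $\sigma$ is then within $\epsilon+\gamma/6$ of $\nu^{\otimes N}$. Under $\sigma$, however, all $2N$ indicators are independent. A single square already gives $\gamma/3\le\epsilon+\gamma/6$, that is, $\gamma\le6\epsilon$.

To use all the squares, choose in each one an event, defined by $(F_1,F_2)$, whose probability under $\nu$ exceeds that under $\sigma$ by at least $\gamma/3$. The number of these events that occur has variance at most $N/4$ under either law, and its two means differ by at least $N\gamma/3$. Chebyshev's inequality separates the laws by at least $1-18/(N\gamma^2)$. Since $\epsilon+\gamma/6\le2\epsilon\le1/2$, we obtain $\gamma\le6/\sqrt N$.

Multiplying the two bounds gives $\gamma^2\le360\,\epsilon s/L$. With Eqs. (4) and (14), this becomes

$$32g\,(s/\xi)^2+\ln(s/\xi)\ \ge\ \ln\frac{L}{\xi\epsilon}-\ln(5760g^2).\tag{15}$$

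The left side is at most $33g(s/\xi)^2$. For small enough $\epsilon_0$, the right side is at least $\Lambda/2$ and also forces $s>2\xi$. Thus $s=2t+1\ge\xi\sqrt{\Lambda/66g}$, as required.

Now suppose $L<C_1s$. If $s=2t+1$, or if $2t+1>L/2$, then $t=\Omega(L)$ already. Otherwise $L<2C_1\xi$. Let $F$ and $F'$ indicate trivial holonomy around two horizontal circles of the torus at distance $d=2t+1$. They agree unless the strip between them contains a plaquette hole. Under $\rho$, therefore,

$$\Pr(F\ne F')\le g^2(1-m)Ld\le4C_1^2g^3\,d/L.$$

For fixed $K$, omit the factor $f_K$ in Eq. (12) for a moment. Then $F=1$ has probability $1/g$ if there is a plaquette hole, by peeling, and $1/k_G$ if there is none. Restoring $f_K\in[1,g]$ leaves each value of $F$ with probability at least $1/g^2$. So $\operatorname{Var}F\ge1/(2g^2)$. The two indicators have equal means, and they are independent under $\sigma$, so

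$$3\epsilon\ge\operatorname{Cov}_\rho(F,F')=\operatorname{Var}F-\tfrac12\Pr(F\ne F')\ge\frac1{2g^2}-2C_1^2g^3\frac dL.$$

For $\epsilon_0\le1/(12g^2)$ this gives $t=\Omega(L)$, which completes the proof of Eq. (2).

We next show why reservoirs that act on a few spins at a time are slower, taking $G=\mathbb Z_2$. In Ref. [1], as in any Davies reservoir with single-link couplings and rates bounded by $\lambda$, anyons are created at rate $O(\lambda z^2)$ per link. Starting from a ground state, their mean number at time $t$ is $O(\lambda z^2L^2t)$. In $\rho$, the number of vertex anyons is binomial with parameters $L^2$ and $z/(1+z)$, conditioned to be even. By Chebyshev's inequality it exceeds $zL^2/2$ with probability at least $3/4$, once $L/\xi$ is a large enough constant. Markov's inequality then gives $t=\Omega(\xi^2/\lambda)$.

No redesign of small contacts avoids this in general. Allow arbitrary channels that act on $\ell\times\ell$ boxes and fix $\rho$, applied in rounds on disjoint boxes. Let $P$ project onto the ground space, and put $p_0=\operatorname{Tr}P\rho$. The initial state $P/4$ satisfies $\sigma\le\rho/p_0$, and every such channel preserves this inequality.

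For one channel, let $n=O(\ell^2)$ terms touch its box, and let $P'$ project onto the states satisfying all other terms. The channel conserves $\operatorname{Tr}P'\sigma$. It can therefore lower $\operatorname{Tr}P\sigma$ by at most

$$\frac{\operatorname{Tr}(P'-P)\rho}{p_0}\le\sum_{j\ge2}\binom nj z^j.$$

The sum starts at $j=2$ because anyons occur in pairs. It is at most $(nz)^2$ when $nz\le1$, and that bound on the loss is trivial otherwise. A round thus costs $O(z^2\ell^2L^2)$. For $L\ge2\xi$ we have $p_0\le[1+\binom{L^2}{2}z^2]^{-1}<1/4$. Reaching trace distance $1/4$ then takes $\Omega(\xi^4/\ell^2L^2)$ rounds. At $L=\Theta(\xi)$ this is $\Omega(\xi^2/\ell^2)$, so thermalization in $O(1)$ rounds requires contacts as wide as $\xi$.

*Sources of Errors.—* Suppose every gate, reset and idle step is replaced by a channel on the same sites within diamond distance $\eta$. Take $r=\Theta(\xi)$ with $\kappa\le1/4$, let $L\ge6r$, and repeat $\Phi$, resetting the ancillas at the start of each cycle.

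Replace the noisy operations by ideal ones, one at a time. This writes the system output of a noisy cycle as $\Phi(\sigma)+\sum_jX_j$, with $O(r^3)$ terms per tile and $\|X_j\|_1\le\eta$. The cycle has depth $O(r)$, so each $X_j$ is annihilated by $\mathcal D_U$ for a union $U$ of $O(1)$ tiles near operation $j$.

Fix a patch of side $d$. In $\|\cdot\|_*$, give each tile the weight $2^{-D/9}$, where $D$ is its distance in tiles, in the maximum metric, from the tiles meeting the patch. This norm bounds the trace norm of the reduced operator on the patch, since the other tiles contribute nothing there. A cycle moves a difference by at most nine tiles, so the contraction factor is now $2\kappa\le1/2$. The weights sum to $O((1+d/r)^2)$. Summing the geometric series, the long-time state at the end of each cycle obeys

$$\|\sigma_{\rm patch}-\rho_{\rm patch}\|_1=O\!\left(\eta\,\xi\,(d+\xi)^2\right),\tag{16}$$

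uniformly in $L$. Patches as large as the anyon spacing are therefore thermal when $\eta\xi^3\ll1$, that is, down to $T\simeq3J/\ln(1/\eta)$ at small $\eta$. This is a proven counterpart of the minimum temperature estimated in Ref. [1].

*Discussion.—* We have found the optimal thermalization time of every two-dimensional quantum double under nearest-neighbor control, together with a stroboscopic cycle that attains it. The length $\xi\sqrt\Lambda$ is the size at which every block is likely to contain a hole, a scale implicit in the counting of Ref. [10]. The cycle converts this length into a time of the same order while keeping the Gibbs state exactly stationary. The area law in Eq. (14) shows that no shorter time suffices.

The constants have not been optimized and are large. The lower bound concerns strictly local circuits. It does not cover global classical communication, shared randomness, or the quasi-local generators of Ref. [12]. Like any thermalizer, the cycle erases encoded information, and it is meant for preparing and stabilizing equilibrium states. Our argument does not decide whether the Davies dynamics of a non-Abelian double itself mixes in polylogarithmic time.

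---

[1] C. M. Herdman, K. C. Young, V. W. Scarola, M. Sarovar, and K. B. Whaley, Phys. Rev. Lett. **104**, 230501 (2010); arXiv:0907.3988.

[2] A. Yu. Kitaev, Ann. Phys. **303**, 2 (2003).

[3] H. Weimer, M. Müller, I. Lesanovsky, P. Zoller, and H. P. Büchler, Nat. Phys. **6**, 382 (2010).

[4] K. C. Young, M. Sarovar, J. Aytac, C. M. Herdman, and K. B. Whaley, arXiv:1204.2284.

[5] R. Alicki, M. Fannes, and M. Horodecki, J. Phys. A **42**, 065303 (2009).

[6] A. Lucia, D. Pérez-García, and A. Pérez-Hernández, Forum Math. Sigma **11**, e107 (2023); arXiv:2505.08991.

[7] S. Stengele *et al.*, arXiv:2510.03090; arXiv:2605.19640.

[8] Z. Ding, Z. Landau, B. Li, L. Lin, and R. Zhang, arXiv:2410.01206.

[9] Y. Hwang and J. Jiang, arXiv:2410.04909; P. Páez-Velasco *et al.*, arXiv:2508.00126; I. H. C. Shum and Á. Capel, arXiv:2511.10839.

[10] M. B. Hastings, Phys. Rev. Lett. **107**, 210501 (2011).

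[11] F. G. S. L. Brandão and M. J. Kastoryano, Commun. Math. Phys. **365**, 1 (2019).

[12] C. Yin and V. Khemani, arXiv:2611.17433.

[13] S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006); R. König and F. Pastawski, Phys. Rev. B **90**, 045101 (2014).

[14] J. Dengis, R. König, and F. Pastawski, New J. Phys. **16**, 013023 (2014).

[15] A. Tikku and I. H. Kim, arXiv:2210.06796.

[16] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[17] Q. Zhang and Z. Miao, arXiv:2612.50631, who credit the device to Douglas and Mghirbi.

[18] M. Dyer, A. Sinclair, E. Vigoda, and D. Weitz, Random Struct. Algorithms **24**, 461 (2004); C. Rouzé and D. Stilck França, arXiv:2610.03578.

[19] G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, IEEE Trans. Inf. Theory **67**, 6627 (2021).

[20] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, Contemp. Math. **305**, 53 (2002).
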